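\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\def\co{\colon\thinspace}
\newcommand{\Comm}{\mathrm{Comm}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{The quasi-isometry invariance of commensurizer subgroups without finite presentability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Vavrichek proved that, in one-ended finitely presented groups, quasi-isometries preserve two-ended subgroups with at least three coends, and their commensurizers. We prove this for one-ended finitely generated groups, provided that the subgroup is undistorted and not inverted by a torsion element, or that it is null in coarse homology. The second case extends to coarse Poincar\'e duality subgroups of any dimension, and removes the higher finiteness hypotheses from theorems of Margolis.
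\end{abstract}

\section{Introduction}

A quasi-isometry need not carry a subgroup to anything resembling a subgroup, as an irrational rotation of $\Z^2$ shows. It is more likely to do so when the subgroup cuts the ambient group into many pieces. In this paper we ask how far this remains true for groups that are only finitely generated. Along with a subgroup, we shall keep track of its commensurizer.

\begin{defn}
If $H\leq G$, then $\Comm_G(H)$ is the group of those $g\in G$ for which $H$ and $gHg^{-1}$ are commensurable.
\end{defn}

Building on work of Papasoglu \cite{P1}, Vavrichek \cite{V1} showed that a quasi-isometry between one-ended, finitely presented groups preserves two-ended subgroups with at least three coends, and their commensurizers, up to finite Hausdorff distance. Finite presentability is used to show that the images of such subgroups cannot cross one another. It is not a technicality in that theory: the lamplighter group is one-ended, yet is coarsely separated by half of a quasi-line \cite{P3}. Later generalizations either assume the absence of crossings \cite{V2}, or deduce it from finiteness properties of the ambient group \cite{M1,M2}.

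Call a two-ended subgroup $H\leq G$ {\em reflected} if some finite order element of $G$ conjugates an infinite order element of $H$ to its inverse. This never happens if $G$ has no element of order two. Say that $H$ {\em bounds} over a field $\F$ if its fundamental class vanishes in the coarse homology of $G$ over $\F$ (see section \ref{basic}). Here is our main theorem.
\\

\noindent{\bf Theorem \ref{main}.} {\it Let $f\co G\to G'$ be a $\Lambda$-quasi-isometry between one-ended, finitely generated groups, and let $H\leq G$ be a two-ended subgroup with at least three coends. Suppose that either
\begin{enumerate}
\item[(a)] $H$ is undistorted and not reflected, or
\item[(b)] $H$ bounds over some field.
\end{enumerate}
Then $f(H)$ is at finite Hausdorff distance from a two-ended subgroup $H'\leq G'$ with the same number of coends, and for some $y=y(G,G',H,\Lambda)$,
$$d_{Haus}\big(f(\Comm_G(H)),\ \Comm_{G'}(H')\,f(1)\big)\leq y.$$}

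The factor $f(1)$ serves only to make the bound uniform. Some such normalization is needed, since $f$ can be composed with any left translation.

Case (a) asks nothing of the relations of $G$. It applies, for example, to every undistorted cyclic subgroup with at least three coends in every one-ended, torsion-free, finitely generated group. Case (b) includes the finitely presented groups, and more.
\\

\noindent{\bf Corollary \ref{cases}.} {\it Hypotheses (a) and (b) can be omitted from Theorem \ref{main} if $G$ is of type $FP_2$ over some field, or if $G$ is linear in characteristic zero, or if some infinite order element of $H$ is the image of a distorted element under a homomorphism from a finitely presented group to $G$.}
\\

We have not been able to omit the hypotheses in general. Two situations remain open: that $H$ is reflected, and that $H$ is distorted in $G$ but in no finitely presented cover of $G$. In either one, a counterexample would also have to fail (b).

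Case (b) holds in all dimensions. Coarse $PD_n$ groups \cite{KK} include virtually polycyclic groups and fundamental groups of closed aspherical manifolds. A coend of $H$ is {\em full} if it is attached along the whole of $H$ (Definition \ref{coend}).
\\

\noindent{\bf Theorem \ref{higher}.} {\it Let $f\co G\to G'$ be a $\Lambda$-quasi-isometry between finitely generated groups. Let $H\leq G$ be a coarse $PD_n$ group over a field $\F$, with $n\geq1$, that bounds over $\F$ and has at least three full coends. Then $f(H)$ is at finite Hausdorff distance from a subgroup $H'\leq G'$, and the commensurizers correspond as in Theorem \ref{main}.}
\\

The closest earlier result is due to Margolis \cite{M1}. He finds $H'$ when $G$ is of type $FP_{n+1}$ over $\F_2$ and $H$ has three ``essential'' complementary components, which roughly means that $H$ bounds in each of three disjoint directions. Theorem \ref{higher} requires no finiteness property beyond finite generation, and requires $H$ to bound only once. Margolis proved the following consequence for groups of type $F_{n+1}$ or $FP_{n+1}$ in \cite{M2}, extending a theorem of Mosher, Sageev and Whyte \cite{MSW}.
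\\

\noindent{\bf Corollary \ref{commensurated}.} {\it Let $G$ be finitely generated, and let $H$ be a coarse $PD_n$ subgroup with at least three coends such that $\Comm_G(H)=G$. Then any finitely generated group $G'$ quasi-isometric to $G$ has a subgroup $H'$, quasi-isometric to $H$, such that $\Comm_{G'}(H')=G'$ and $G'/H'$ is quasi-isometric to $G/H$.}
\\

The plan of first excluding crossings, and then finding a subgroup by a pigeonhole argument, comes from \cite{P1,P2,V1,V2}. Section \ref{bounding} excludes crossings when $H$ bounds. It is a chain-level relative of the Mayer--Vietoris arguments of \cite{MSW,M1}, in which only the subgroup is required to be acyclic. Section \ref{undistorted} treats case (a) in a different way. An innermost crossing yields a real character of a subgroup of $G$, and limits of one of the crossing lines drift with respect to this character. We show in the appendix that drifting lines are periodic, and this contradicts the choice of crossing. The theorems are deduced in section \ref{invariance} and the corollaries in section \ref{applications}.

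\section{Basic definitions and facts about walls}\label{basic}

Finitely generated groups carry word metrics, and a subset is {\em connected} if it spans a connected subgraph of the Cayley graph. We write $N_r(Z)$ for the closed $r$-neighborhood of a set or point $Z$. Two sets are {\em parallel} if they are at finite Hausdorff distance. A $\Lambda$-quasi-isometry is one with all constants at most $\Lambda$. We use two facts from sections 4 and 5 of \cite{V1}. First, $g\in\Comm_G(H)$ if and only if $gH$ is parallel to $H$. Second, a subgroup parallel to the image of a finitely generated subgroup $H$ under a quasi-isometry is finitely generated, and is coarsely equivalent, hence quasi-isometric, to $H$.

\begin{defn}\label{coend}
A {\em coend} of $Z\subset G$ is a sequence $U_0\supset U_1\supset\cdots$ in which $U_r$ is a component of $G-N_r(Z)$. Components that occur in coends are called {\em deep}. A coend is {\em full} if, for every $r$, some bounded neighborhood of $U_r$ contains $Z$.
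\end{defn}

For a subgroup, the number of coends is the invariant $\tilde e(G,H)$ used in \cite{V1}. Quasi-isometries, and passage to parallel sets, induce bijections of coends that preserve fullness. The next lemma is essentially in \cite{V2}.

\begin{lem}\label{full}
Let $H\leq G$ and $r\geq0$. There is a $\rho$ such that every component of $G-N_r(H)$ that is not deep lies in $N_\rho(H)$, and $H\subset N_\rho(U_r)$ for every full coend. If $H$ has at least two coends, but none of its infinite index subgroups does, then every coend of $H$ is full.
\end{lem}

\begin{proof}
Each component contains a point at distance $r+1$ from $H$, so the components fall into finitely many $H$-orbits. Hence those that lie in some neighborhood of $H$ all lie in a single one. Applying this for $r+1,r+2,\dots$ shows that all the others are deep. The first assertion follows.

The stabilizer in $H$ of $U_r$ acts with finitely many orbits on the points of $U_r$ adjacent to $N_r(H)$. If $H$ has at least two coends, then for large $r$ so does this stabilizer. It then has finite index in $H$, so $H$ lies in a neighborhood of $U_r$.
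\end{proof}

In particular, all coends are full in the setting of Theorem \ref{main}.

Fix a field $\F$. For a subset $Z$ of a finitely generated group $X$, let $C_n^r(Z)$ be the space of possibly infinite $\F$-linear combinations of ordered $(n+1)$-tuples in $N_r(Z)$ of diameter at most $r$. We call $r$ the {\em scale}, and put $C_n(Z)=\bigcup_rC_n^r(Z)$. The support of a chain is the set of entries of its tuples. With the usual boundary map, $C_*(X)$ computes the {\em coarse homology} of $X$. Maps at bounded distance from one another are chain homotopic by the prism operator, which changes scales and supports by a controlled amount.

\begin{lem}\label{dual}
If $z\in C_n^r(Z)$ is not in $\partial C_{n+1}^r(Z)$, then some linear functional depending on finitely many coefficients vanishes on $\partial C_{n+1}^r(Z)$ but not on $z$.
\end{lem}

\begin{proof}
The map $\partial$ is the transpose of the coboundary map $\delta$ on finitely supported cochains. Its image is therefore the annihilator of $\ker\delta$.
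\end{proof}

\begin{defn}
A {\em wall} in $X$ is a subset $W$, together with a partition of $X$ into three numbered {\em sides}, such that the following hold for some increasing functions $\rho(r),k(r)\geq r$, called its {\em parameters}.
\begin{enumerate}
\item[(W1)] An edge joining different sides has both ends in $W$. Points of $W$ at distance at most $r$ are joined in $W$ by a path of length at most $\rho(r)$.
\item[(W2)] Each side contains a full coend of $W$, and $W\subset N_{\rho(r)}(U_r)$ for every full coend and every $r$.
\item[(W3)] There are a cycle $[W]\in C_n^{k(0)}(W)$ and linear functionals $\deg_p$ on $C_n(W)$, for $p\in W$, which vanish on $\partial C_{n+1}(W)$ and equal $1$ on $[W]$. For $y\in C_n^r(W)$:
\begin{enumerate}
\item[(i)] $\deg_py=0$ if the support of $y$ misses $N_{k(r)}(p)$;
\item[(ii)] $\deg_py=\deg_qy$ if $p,q$ are adjacent and the support of $\partial y$ misses $N_{k(r)}(p)$;
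\item[(iii)] $y=y'+\partial u$ with $u\in C_{n+1}^{k(r)}(W)$ and $y'\in C_n^{k(r)}(Z)$, where $Z=\mathrm{supp}(\partial y)\cup\{p:\deg_py\neq0\}$.
\end{enumerate}
\end{enumerate}
\end{defn}

We will often use that a connected set missing $W$ lies in one side. Note also that a cycle in $C_n^r(W)$ has a constant degree $d$, and by (iii) is homologous to $d[W]$ in $C_*(W)$, at a scale depending only on $r$ and $k$.

Recall from \cite{KK,M1} that a finitely generated group $H$ is {\em coarse $PD_n$} over $\F$ if it carries a uniformly acyclic metric complex $\mathcal D_*$, with chain maps $P\co\mathcal D^{n-*}\to\mathcal D_*$ and $\bar P\co\mathcal D_*\to\mathcal D^{n-*}$ that are homotopy inverse, where the maps and homotopies move supports by a bounded amount. We use this only through the following lemma, which is elementary for $H=\Z$.

\begin{lem}\label{pd}
Let $\phi\co H\to X$ be a coarse embedding of a coarse $PD_n$ group. Then $N_\kappa(\phi(H))$ satisfies (W3), with $k$ depending only on $H$, $\kappa$ and the distortion of $\phi$.
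\end{lem}

\begin{proof}
Consider $H$ itself first. Uniform acyclicity gives augmentation preserving, homotopy inverse chain maps $\alpha$, from the complex of tuples to $\mathcal D_*$, and $\beta$, in the other direction. These maps and homotopies move supports by an amount bounded in terms of the scale, so they extend to infinite chains. Let $\epsilon$ be the augmentation $0$-cocycle. Put $[H]=\beta P\epsilon$ and $\deg_xy=(\bar P\alpha y)(\alpha x)$.

As there are no cochains of degree $-1$, the map $\bar P\alpha$ kills boundaries and sends $[H]$ to $\epsilon$. Property (i) is clear, and (ii) holds because $\delta\bar P\alpha y=\pm\bar P\alpha\partial y$. If $\sigma$ is a basis element of $\mathcal D_0$ over $x$, then $\sigma-\epsilon(\sigma)\alpha x$ bounds near $x$. So $\bar P\alpha y$ takes the value $\epsilon(\sigma)\deg_xy$ on $\sigma$ unless $\partial y$ comes near $x$, and it is therefore supported near $Z$. Now (iii) follows from the homotopy formula $y=\beta P\bar P\alpha y+T\partial y+\partial Ty$.

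In general, let $\pi\co X\to H$ be such that $\phi\pi$ is a nearest point projection. Take $[W]=\phi_*[H]$ and $\deg_py=\deg_{\pi p}\pi_*y$. The properties transfer by the prism operator, since $\phi\pi$ on $N_r(W)$, and $\pi\phi$ on $H$, are a controlled distance from the identity.
\end{proof}

We say that $H\leq G$ {\em bounds} over $\F$ if $[H]\in\partial C_{n+1}(G)$. This depends only on the commensurability class of $H$. If $H=\langle h\rangle$, we take $[H]=\sum_t(h^t,h^{t+1})$.

\begin{lem}\label{large}
If a coarse $PD_n$ subgroup $H$ has infinite index in a finitely generated subgroup $Q\leq\Comm_G(H)$, then $H$ bounds.
\end{lem}

\begin{proof}
Join $qH$ to $qsH$ for each $q\in Q$ and each generator $s$ of $Q$. This graph is infinite, connected and locally finite, so it contains a ray $q_0H,q_1H,\dots$ of distinct cosets, with $q_0=1$. The cycles $q_i^{-1}q_{i+1}[H]$ lie in a single $C_n^r(H)$ and do not bound in $C_*(H)$, so their degrees are nonzero. Hence there are scalars $\lambda_i$, with $\lambda_0=1$, and chains $u_i\in C_{n+1}^{r'}(q_iH)$ of a fixed scale, such that $\partial u_i=\lambda_iq_i[H]-\lambda_{i+1}q_{i+1}[H]$. Each ball meets only finitely many cosets, so $\sum u_i$ is a chain. Its boundary is $[H]$.
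\end{proof}

Now let $H\leq G$ be a coarse $PD_n$ subgroup with three full coends. Choose $r$ so large that they determine three different components of $G-N_r(H)$. Let $A_1^0,A_2^0$ be two of these, and let $A_3^0$ be the rest of $G$. By Lemma \ref{full}, only finitely many components belong to full coends. After passing to a finite index subgroup, we may thus assume that $H$ preserves each $A_i^0$.

\begin{defn}
Let $\cW(X,\Lambda)$ be the set of pairs of $\Lambda$-quasi-isometries $\phi\co G\to X$, $\bar\phi\co X\to G$ whose composites are within $\Lambda$ of the identity maps. We regard such a pair as the wall $W=N_\kappa(\phi(H))$ with sides $\bar\phi^{-1}(A_i^0)$.
\end{defn}

Here $\kappa$ is fixed, and large enough for (W1) to hold. By Lemmas \ref{full} and \ref{pd}, these walls have common parameters. The group $X$ acts on $\cW(X,\Lambda)$ by left translation. The {\em $m$-pattern} of a wall $W$ at $x\in W$ consists of the intersections of $N_m(1)$ with $x^{-1}W$ and with its three sides. There are only finitely many $m$-patterns.

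\begin{defn}
A family of walls is {\em noncrossing} if there is a $D$ such that, for all members $L$ and $W$, the set $L-N_D(W)$ lies in one side of $W$.
\end{defn}

\section{Walls that bound do not cross}\label{bounding}

In this section we show that $\cW(X,\Lambda)$ is noncrossing when $H$ bounds. Let $L$ and $W$ be walls with parameters $\rho,k$. Let $A_1,A_2,A_3$ be the sides of $L$, in any order, and let $B$ be a side of $W$. We say that $L$ {\em $D$-straddles} $B$ if $L-N_D(W)$ meets both $B$ and $X-B$.

For a chain $c$, let $c|_B$ be the part made of tuples whose first entry is in $B$. A tuple contributes to $\partial(c|_B)-(\partial c)|_B$ only if it has entries both in and out of $B$. So, if $c$ has scale $r$,
\begin{equation}\label{cut}
\partial(c|_B)-(\partial c)|_B\in C_*^r(W).
\end{equation}

\begin{lem}\label{flux}
Given $r$ and $R$, there is a $D$ with the following property. If $L$ $D$-straddles $B$, and $y\in C_n^r(W)$ is such that $[L]|_B+y$ is a cycle, then $\deg_py\neq0$ for some $p\in W-N_R(L)$.
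\end{lem}

\begin{proof}
Suppose that there is no such $p$. The support of $\partial y$ lies in $N_{k(0)}(L)\cap N_r(W)$. So (iii) gives $y'\in C_n^{r'}(L)\cap C_n^{r'}(W)$ with $\partial y'=\partial y$, where $r'=k(r)+k(0)+R+r$. The cycle $[L]|_B+y'$ has constant degree on $L$. Let $D=k(r')+r'$. By (i), this degree is $1$ at points of $L-N_D(W)$ in $B$, and $0$ at those outside $B$. Hence $L$ does not $D$-straddle $B$.
\end{proof}

The next lemma is where the third side is used. The terms $e_i,e_i'$ will not be needed until section \ref{undistorted}.

\begin{lem}\label{twosides}
Given $r$, there is a $D$ with the following property. Suppose that, for $i=1,2$,
$$\partial\Pi_i=[L]+e_i+e_i',$$
where $\Pi_i\in C_{n+1}^r(A_i)$, $e_i$ is a cycle in $C_n^r(A_i)\cap C_n^r(B)$, and $e_i'\in C_n^r(X-B)$. Then $L$ does not $D$-straddle $B$.
\end{lem}

\begin{proof}
Enlarge $r$ so that $[L]\in C_n^r(A_i)$ for each $i$. Put $y_i=\partial(\Pi_i|_B)-[L]|_B-e_i$, an element of $C_n^r(A_i)$. We have
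$$y_i=\big(\partial(\Pi_i|_B)-(\partial\Pi_i)|_B\big)+(e_i|_B-e_i)+e_i'|_B\in C_n^{2r}(W).$$
Each $[L]|_B+y_i$ is a cycle, so $y_1-y_2$ is a cycle, and has constant degree on $W$.

Let $R=k(2r)+r$. By (i), $\deg_py_i=0$ whenever $p\in W-N_R(L)$ is not in $A_i$. Suppose that $L$ $D$-straddles $B$, where $D\geq\rho(R)$ is large enough for Lemma \ref{flux}. That lemma gives $p\in W-N_R(L)$ with $\deg_py_1\neq0$. So $p\in A_1$, and $\deg_p(y_1-y_2)\neq0$.

Now take a full coend of $L$ in $A_3$. Its component $U_R$ comes within $\rho(R)$ of every point of $L$, so it meets both $B$ and $X-B$. It therefore contains a point $q\in W$. But $\deg_qy_1=\deg_qy_2=0$, a contradiction.
\end{proof}

Following the terminology of \cite{P1,M1}, call the $j$th side of a wall in $\cW(X,\Lambda)$ {\em essential} if $[H]\in\partial C_{n+1}(A_j^0)$.

\begin{lem}\label{iness}
Given $r$, there is an $R$ with the following property. Let $B$ be an inessential side of $W\in\cW(X,\Lambda)$, and let $p\in W$. If $y\in C_n^r(W)$ agrees on $N_R(p)$ with an element of $\partial C_{n+1}^r(B)$, then $\deg_py=0$.
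\end{lem}

\begin{proof}
If not, there are counterexamples with $R\to\infty$, in which $\deg_py=1$ and $B$ is the $j$th side for a fixed $j$. Below, a large ball is one whose radius tends to infinity with $R$, while all scales are independent of $R$.

The chain $y-[W]$ has degree $0$ at $p$, and its boundary vanishes on a large ball about $p$. By (W1) and (ii), so does its degree. By (iii), it agrees on a large ball with an element of $\partial C_{n+1}(W)$. Hence $[W]$ agrees there with an element of $\partial C_{n+1}(B)$.

Apply $\bar\phi$, followed by an $x\in H$ that brings $\bar\phi(p)$ within a bounded distance of $1$. The cycle $x\bar\phi_*[W]$ does not bound in $C_*(H)$, so it is homologous there, at a fixed scale, to a nonzero multiple of $[H]$. Thus, for a fixed $r'$, the cycle $[H]$ agrees with elements of $\partial C_{n+1}^{r'}(A_j^0)$ on arbitrarily large balls about $1$. By Lemma \ref{dual}, the $j$th side is essential.
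\end{proof}

\begin{prop}\label{nc1}
If $H$ bounds, then every $\cW(X,\Lambda)$ is noncrossing.
\end{prop}

\begin{proof}
If two sides are essential, apply Lemma \ref{twosides} with $e_i=e_i'=0$. Otherwise, suppose that $L-N_D(W)$ meets two sides of $W$. One of them, $B$, is inessential, and $L$ $D$-straddles it. We have $[L]=\partial\Pi$, where $\Pi$ has a scale $r$ independent of $L$. By (\ref{cut}), $y=\partial(\Pi|_B)-[L]|_B$ lies in $C_n^r(W)$. Away from $N_{k(0)}(L)$ it agrees with $\partial(\Pi|_B)$, so by Lemma \ref{iness} its degree vanishes outside a uniform neighborhood of $L$. Lemma \ref{flux} now bounds $D$.
\end{proof}

\section{Undistorted walls do not cross}\label{undistorted}

The aim of this section is the following.

\begin{prop}\label{nc2}
Let $G$ be one-ended, and let $H=\langle h\rangle$ be undistorted, not reflected, and have at least three coends. Then every $\cW(X,\Lambda)$ is noncrossing.
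\end{prop}

By Proposition \ref{nc1}, we may assume, here and in the appendix, that {\em $H$ does not bound over $\Q$}.

Write $\cW=\cW(G,\Lambda)$, with the topology of pointwise convergence. The {\em line} of a wall $W\in\cW$ is $w(t)=\phi(h^t)$, and these lines are uniform quasi-geodesics. The shift $S(\phi,\bar\phi)=(\phi h,h^{-1}\bar\phi)$ reparametrizes the line without changing the wall or its sides. The walls with $w(0)$ in a given finite set form a compact space. A wall is {\em periodic} if it is parallel to a cyclic subgroup, and {\em reflected} if that subgroup is.

We will later add finitely many orbits of periodic walls to $\cW$. So the next three lemmas concern any $G$-invariant family of walls with common parameters, which are uniformly bounded neighborhoods of uniform quasi-geodesics, each parallel to a member of $\cW$. For such a wall, every coend is full, and for each $r$ the points outside the deep components stay a bounded distance from the wall. There is a $\lambda$ such that each wall has at most $\lambda R$ points in any ball of radius $R\geq1$. A wall contained in a neighborhood of another is parallel to it, at a controlled distance.

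Call a set {\em thin} if it has $O(R)$ points in $N_R(1)$. Neighborhoods of walls are thin.

\begin{defn}
Let $L$ and $W$ be walls with sides $A_i$ and $B_j$. The sets $A_i\cap B_j$ are their {\em corners}. The walls are {\em nested} if $G-(A_a\cup B_j)$ is thin for some $a$ and $j$. They {\em cross} if they are neither nested nor parallel.
\end{defn}

\begin{lem}\label{remote}
There are constants $C_1,R_0,m$ such that the following hold, where a point is called {\em remote} if it lies outside $N_{C_1}(L\cup W)$.
\begin{enumerate}
\item A corner containing a remote point is not thin.
\item For each $x\in W$, every side of $W$ has a remote point in $N_{R_0}(x)$. Hence, if $G-(A_a\cup B_j)$ is thin, then $W\subset N_{R_0}(A_a)$.
\item Walls with the same $m$-pattern at a common point are not nested.
\end{enumerate}
\end{lem}

\begin{proof}
As $H$ has three coends, $G$ is not virtually $\Z$ or $\Z^2$. By Gromov's theorem, in the form of \cite{DW}, $|N_R(1)|$ is bounded below by a positive multiple of $R^3$. By \cite{CSC}, there is then a $c>0$ such that every finite set $F$ has at least $c|F|^{2/3}$ neighbors outside $F$.

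Let $x$ be a remote point of a corner, and let $v(R)$ count the points of the corner in $N_R(x)$. Points outside the corner and adjacent to it lie in $L\cup W$. Therefore
$$v(R+1)\geq v(R)+c\,v(R)^{2/3}-2\lambda(R+1).$$
If $C_1$ is large, then $v(C_1)=|N_{C_1}(x)|\geq C_1^2$, and by induction $v(R)\geq R^2$ for all $R\geq C_1$. This proves 1.

For 2, use (W2) to move from $x$ to a point of the given side outside $N_{2C_1+\rho(C_1)}(W)$. If it lies in $N_{C_1}(L)$, a further move of length at most $C_1+\rho(C_1)$ leaves that set. For the last assertion of 2, apply this to a side other than $B_j$, and use 1.

For 3, take $m=\rho(C_1)+C_1$. Then all three corners $A_i\cap B_i$ contain remote points, and for any $a,j$ one of these corners misses $A_a\cup B_j$.
\end{proof}

\begin{lem}\label{tri}
If $L\cap W$ is finite, then $L$ and $W$ are nested. If they cross, then $W$ meets every deep component of $G-N_r(L)$, for every $r$.
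\end{lem}

\begin{proof}
Suppose that $L\cap W$ is finite. Then each end of either wall eventually lies in one side of the other. So $W\cap(A_i\cup L)$ is finite for some $i$. For large $r$, a deep component $U\subset A_i$ of $G-N_r(L)$ misses $W$, and so lies in some $B_j$. Far along either end of $L$ there are paths from $U$ to $L$ of length at most $\rho(r)$ in $A_i\cup L$, and these miss $W$. Hence $L-B_j$ is finite. Symmetrically, $W-A_a$ is finite for some $a$. The set $G-(A_a\cup B_j)$ thus has finite boundary and infinite complement. Since $G$ is one-ended, it is finite.

Next suppose that $W$ misses a deep component of $G-N_r(L)$. This component lies in some $B_j$, so $L\subset N_{\rho(r)}(B_j)$. Each deep component of $G-N_{\rho(r)}(W)$ outside $B_j$ then misses $L$, and lies in a side of $L$. If this is always the same side $A_a$, then $G-(A_a\cup B_j)$ lies in a neighborhood of $W$, and the walls are nested. If not, $W$ lies in a neighborhood of each of two sides of $L$, hence in a neighborhood of $L$, and the walls are parallel.
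\end{proof}

If neighborhoods of two cyclic subgroups have infinite intersection, then the subgroups are commensurable. So {\em two periodic walls never cross}.

\begin{lem}\label{parallel}
Let $M$ be a wall parallel to $\langle g\rangle$, and let $Q=\Comm_G\langle g\rangle$.
\begin{enumerate}
\item Every finitely generated subgroup of $Q$ containing $g$ is two-ended. If $M$ is not reflected, then each $q\in Q$ centralizes a nontrivial power of $g$.
\item There is an $s$ such that $d_{Haus}(W,M)\leq s$ for every wall $W$ that is parallel to $M$ and not nested with it.
\end{enumerate}
\end{lem}

\begin{proof}
The group $\langle g\rangle$ is parallel to the image of $H$ under a quasi-isometry, so it does not bound. Lemma \ref{large} gives the first claim. Thus $q$ centralizes or inverts a power of $g$. In the second case $q$ has finite order, since $\langle q,g\rangle$ is two-ended.

Suppose that $W,W'$ are parallel to $M$, with equal $m$-patterns at $x,x'$. Then $x'x^{-1}W$ and $W'$ are periodic and not nested, so they are parallel, and $x'x^{-1}\in Q$. As there are finitely many patterns, all walls parallel to $M$ lie in a single neighborhood $N_C(Q)$. The component of $N_C(Q)$ containing $M$ lies within $C$ of a left coset, in $Q$, of the group generated by $Q\cap N_{2C+1}(1)$. By part 1 it is parallel to $M$. A wall as in part 2 meets $M$ by Lemma \ref{tri}, so it lies in this component.
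\end{proof}

We now choose a family $\cT$ of periodic walls. Let $m$ be the constant of Lemma \ref{remote} for $\cW$. For each $m$-pattern $p$ that occurs in a periodic, unreflected member of $\cW$, choose one such wall $W_p$ with pattern $p$ at $1$. Say $W_p\subset N_r(\langle g\rangle)$, with the latter set connected. Put $M_p=N_{r+1}(\langle g\rangle)$. For $i=1,2$, let its $i$th side be the union of the deep components of $G-N_r(\langle g\rangle)$ in the $i$th side of $W_p$, and let its third side be the rest of $G$. These sides are invariant under a power of $g$, and differ from those of $W_p$ by thin sets. Hence:
\begin{equation}\label{pattern}
\text{if $W\in\cW$ has pattern $p$ at $x$, then $W$ and $xM_p$ are not nested.}
\end{equation}
Let $\cT$ consist of the translates of the $M_p$ and of the wall $L_0$ defined by the identity map of $G$. Every ball meets only finitely many members of $\cT$. From now on $\rho,\lambda,C_1,R_0$ refer to $\cW\cup\cT$, and $s$ is chosen to work for all $M\in\cT$. Put $C_2=\max\{R_0,s\}$.

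\begin{defn}
Suppose that $W\in\cW$ crosses $M\in\cT$. A side $A$ of $M$ is {\em active} if $A-N_{C_2}(M)$ meets a member of $\cT$ that is crossed by $W$.
\end{defn}

We will show that there are always two active sides. We need the following fact, whose proof is postponed to the appendix.

\begin{prop}\label{drift}
Let $\Gamma\leq G$, and let $Y\subset G$ be a finite union of $\Gamma$-orbits. Let $\chi\co\Gamma\to\mathbb R$ be a homomorphism, and write $\chi$ also for a function on $Y$ with $\chi(\gamma y)=\chi(\gamma)+\chi(y)$. Let $\Omega\subset\cW$ be a closed set, invariant under $\Gamma$ and $S$, of walls whose lines lie in $Y$. Suppose that $\mu$ is an ergodic $S$-invariant probability measure on $\Gamma\backslash\Omega$ with
$$\int\big(\chi(w(1))-\chi(w(0))\big)\,d\mu\neq0.$$
Then $\mu$-almost every wall is periodic.
\end{prop}

\begin{prop}\label{active}
If $W\in\cW$ crosses $M\in\cT$, then at least two sides of $M$ are active.
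\end{prop}

\begin{proof}
Suppose that the sides $A_1,A_2$ are not active. Note that $W$ is not periodic. After a translation, $M$ contains a cyclic subgroup $\langle g\rangle$ that preserves $M$ and its sides. For $i=1,2$, choose a deep component $U_i\subset A_i$ of $G-N_{C_2}(M)$. Let $C=\rho(C_2)$.

\medskip\noindent{\em Step 1: a subgroup on each of the two sides.}
Fix $i$. For every $M'\in\cT$ we choose a side $O_i(M')$ whose $C$-neighborhood contains $M\cup(W\cap U_i)$.

If $W$ crosses $M'$, then $M'$ misses $U_i$, and we take the side containing $U_i$. In particular, $O_i(M)=A_i$. Otherwise $W$ and $M'$ are nested, and we take a side whose $R_0$-neighborhood contains $W$. In this case $W$ misses a deep component of $G-N_{R_0}(M')$, so by Lemma \ref{tri}, $M'$ is not parallel to $M$. Hence $M\cap N_{R_0}(M')$ is finite, and $M$ also lies within $R_0$ of a side of $M'$. It is the same side, because $W\cap M$ is infinite.

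Let $Y_i=\bigcap_{M'\in\cT}N_C(O_i(M'))$, and let $\Gamma_i$ be the stabilizer in $G$ of the choice of sides $O_i$. If $x\in Y_i$ and $d(x,M')>C$, then $O_i(M')$ is the side containing $x$. So there are only finitely many possibilities for $x^{-1}O_i$ with $x\in Y_i$, and $Y_i$ is a finite union of $\Gamma_i$-orbits. Since $\langle g\rangle\subset Y_i$, we may replace $g$ by a power and assume that $g\in\Gamma_1\cap\Gamma_2$. Note that
$$\Gamma_i\subset\Gamma_iM\subset Y_i\subset N_C(A_i).$$

\medskip\noindent{\em Step 2: $g$ is nonzero in $H_1(\Gamma_i;\Q)$ for some $i$.}
Suppose not, and take $[M]=\ell=\sum_t(g^t,g^{t+1})$. There is a finite $2$-chain of tuples in $\Gamma_i$ whose boundary is $(1,g)$ modulo translation by $\Gamma_i$. The sum of all its $\Gamma_i$-translates is a chain in $C_2(A_i)$ with boundary
$$\sum_{\gamma\langle g\rangle\in\Gamma_i/\langle g\rangle}\gamma\ell.$$

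If $W$ crosses $\gamma M$, then $\gamma M\subset N_C(M)$, since $A_i$ is not active. Such elements $\gamma$ commensurize $\langle g\rangle$ and lie a bounded distance from it. By Lemma \ref{parallel}, they make up finitely many cosets $\gamma\langle g\rangle$, including the trivial one, and each centralizes a power of $g$. So each of these $\gamma\ell$ is homologous to $\ell$ in $C_*(M)$. Every other $\gamma M$ is nested with $W$, and lies within $R_0$ of one side of $W$.

Fix a side $B$ of $W$. Correct our $2$-chain by an element of $C_2(M)$, and divide by the number of cosets of the first kind. This gives $\Pi_i\in C_2(A_i)$ with $\partial\Pi_i=\ell+e_i+e_i'$, where $e_i$ collects the remaining lines that lie within $R_0$ of $B$, and $e_i'$ collects the others. By Lemma \ref{twosides}, there is a $D$ for which $M$ does not $D$-straddle $B$. This contradicts Lemma \ref{tri}.

We fix such an $i$ and drop it from the notation. Choose a homomorphism $\chi\co\Gamma\to\mathbb R$ with $\chi(g)=1$, and extend it to $Y$ as in Proposition \ref{drift}. Then $|\chi(x)-\chi(x')|$ is bounded in terms of $d(x,x')$.

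\medskip\noindent{\em Step 3: a measure with drift.}
We claim that there are finite intervals $I_k\subset\Z$, with lengths tending to infinity, such that $w(I_k)\subset U$ and $w$ takes the endpoints of the $I_k$ into a fixed neighborhood of $M$.

For $r\geq C_2$, take a deep component of $G-N_{r+\kappa}(M)$ inside $U$. It is invariant under a power of $g$, so it contains a periodic bi-infinite path parallel to $M$. If $W$ met this path in a finite set, then the path, and so $M$, would lie in a neighborhood of the union of two sides of $W$. Lemma \ref{tri} forbids this. So there are infinitely many $t$ for which $w(t)\in U-N_r(M)$, with $d(w(t),M)$ bounded.

Now consider the maximal intervals that $w$ maps into $U$. If the finite ones have unbounded length, they prove the claim. If not, their images stay a bounded distance from $M$. For large $r$, infinitely many of the above $t$ then lie in one infinite interval, and we use them as endpoints.

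The images of the endpoints of $I_k$ are a bounded distance from powers $g^{a_k}$ and $g^{b_k}$. As $w$ is a quasi-geodesic, $|a_k-b_k|$ is at least a fixed positive multiple of $|I_k|$ for large $k$. The same therefore holds for the change in $\chi\circ w$ across $I_k$.

Let $\Omega$ be the set of subsequential limits of sequences $\gamma_kS^{t_k}W$, where $\gamma_k\in\Gamma$, $t_k\in I_k$, and the distance from $t_k$ to the ends of $I_k$ tends to infinity. A weak limit of the averages over the $I_k$ is an $S$-invariant probability measure on the compact space $\Gamma\backslash\Omega$, for which the integral in Proposition \ref{drift} is nonzero. Some ergodic component has the same property. By that proposition and Birkhoff's theorem, $\Omega$ contains a periodic wall $V$ on whose line $\chi$ is unbounded.

\medskip\noindent{\em Step 4: the contradiction.}
Suppose that $V$ is reflected, so that it is parallel to some $\langle a\rangle$ with $qaq^{-1}=a^{-1}$. Then $\langle a\rangle$ is parallel to no member of $\cT$, and lies in a neighborhood of $Y$. So for each $M'\in\cT$, the side $O(M')$ is the one that contains all but finitely many points of every neighborhood of $\langle a\rangle$. This description of $O$ is invariant under $a$ and $q$, so both lie in $\Gamma$. But then $\chi(a)=0$, and $\chi$ is bounded on the line of $V$.

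Hence $V$ is not reflected. Its $m$-pattern $p$ at time $0$ equals that of $W$ at some point $x=w(t)\in U$. By (\ref{pattern}), and because $W$ is not periodic, $W$ crosses $xM_p$. This member of $\cT$ contains $x$, so the side containing $U$ is active after all.
\end{proof}

It remains to see that crossings cannot propagate in this way forever. The count below is in the spirit of Burton and Keane's count of trifurcations \cite{BK}.

\begin{prop}\label{nocross}
No member of $\cW$ crosses a member of $\cT$.
\end{prop}

\begin{proof}
We first give a local criterion for crossing. Let $R_1=\max\{R_0+1,\rho(s+C_1)\}$. Let $M\in\cT$ and $W\in\cW$ have sides $A_i$ and $B_j$. Call $x\in M$ {\em tangled} if no set $A_a\cup B_j$ contains all the remote points of $N_{R_1}(x)$. Call $(W,M,x)$ a {\em node} if $x$ is tangled and some neighbor of $x$ in $M$ is not. We claim that $W$ and $M$ cross if and only if they have a node.

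If they are nested, no point is tangled. If they are parallel and not nested, then $d_{Haus}(W,M)\leq s$. So each corner that is not thin contains a deep component of $G-N_{s+C_1}(M)$, and by (W2) every point is tangled.

Suppose that they cross. Points of $M$ far from $W$ exist and are not tangled, so it is enough to find a tangled point. If there is none, choose suitable $a(x)$ and $j(x)$ for each $x\in M$. For adjacent $x,x'$, take $i\notin\{a(x),a(x')\}$ and a remote point of $A_i\cap N_{R_0}(x)$. It lies in both $B_{j(x)}$ and $B_{j(x')}$. So $j$ is constant, and $M\subset N_{R_0}(B_j)$, contrary to Lemma \ref{tri}. The claim follows.

Being a node is an open and closed condition, and at a node $W$ meets $N_{R_1}(x)$. Up to translation and shift, then, the nodes form a compact set. Compactness, with Proposition \ref{active} and Lemma \ref{tri}, gives a constant $D$ and a function $D'$ such that for every node $(W,M,x)$:
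\begin{itemize}
\item for each of two sides $A$ of $M$, there is a node $(W,M',x')$ with $d(x,x')\leq D$ such that $M'$ meets $A-N_{C_2}(M)$;
\item for every $R$, each side of $M$ contains at least $R$ points of $W\cap N_{D'(R)}(x)$ outside $N_{C_1}(M)$.
\end{itemize}
In the first statement, $M$ and $M'$ are nested, because $C_2\geq s$. Since $C_2\geq R_0$, Lemma \ref{remote} shows that $G-(A\cup B')$ is thin for some side $B'$ of $M'$. We can repeat the step from $(W,M',x')$, using a side other than $B'$.

If a node exists, we thus obtain nodes $(W,M_k,x_k)$, $k\geq1$, with $d(x_k,x_{k+1})\leq D$, and a labelling $A^k,B^k,E^k$ of the sides of $M_k$ such that $G-(A^k\cup B^{k+1})$ is thin. Modulo thin sets, $A^{k+1}\cup E^{k+1}\subset A^k$. So $E^k\cap E^l$ is thin for $k<l$, and by Lemma \ref{remote} the sets $E^k-N_{C_1}(M_k)$ are pairwise disjoint. Counting the points of $W$ in the first $K$ of them gives
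$$KR\leq\lambda\big(KD+D'(R)\big).$$
This is false for $R>\lambda D$ and large $K$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{nc2}]
Let $L,W\in\cW(X,\Lambda)$, and apply the map $\bar\phi$ belonging to $L$. Up to uniformly bounded errors, it takes $L$ to $L_0$, and $W$ with its sides to a wall $W'\in\cW(G,\Lambda')$, where $\Lambda'$ depends only on $\Lambda$. By Proposition \ref{nocross}, $W'$ does not cross $L_0$. By Lemmas \ref{remote} and \ref{parallel}, $L_0$ lies within $R_0$ of a side of $W'$, or within $s$ of $W'$. These bounds are independent of $L$ and $W$.
\end{proof}

\section{The quasi-isometry invariance of commensurizer subgroups}\label{invariance}

We return to a coarse $PD_n$ subgroup $H$ with three full coends, and assume that every $\cW(X,\Lambda)$ is noncrossing. That noncrossing produces a subgroup is the theme of \cite{P2,V2}. We include a direct argument, which allows coends that are not full.

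Call two walls {\em equivalent} if they are parallel, and each full coend lies in sides with the same number for both.

\begin{lem}\label{rigid}
Let $\cW(X,\Lambda)$ be noncrossing with constant $D$. Then equivalent members are at Hausdorff distance at most $\rho(D)$, and members with the same $\rho(\rho(D))$-pattern at a common point $x$ are equivalent.
\end{lem}

\begin{proof}
Let $W,W'$ satisfy either hypothesis. Choose a full coend in the $i$th side of $W$, and let $U^i$ be its component of $X-N_D(W)$. Two of the $U^i$ miss $W'$, so each of these lies in a side of $W'$. Under either hypothesis it is the $i$th side; for the second, note that $U^i$ meets $N_{\rho(D)}(x)$. Every point of $W$ is thus within $\rho(D)$ of two sides of $W'$, and so of $W'$. By symmetry, $d_{Haus}(W,W')\leq\rho(D)$.

Now the component of $X-N_{\rho(D)}(W)$ belonging to any full coend misses $W'$ and meets $N_{\rho(\rho(D))}(x)$. So equal patterns imply equivalence.
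\end{proof}

Let $f\co G\to G'$ be a quasi-isometry with quasi-inverse $\bar f$. Enlarging $\Lambda$ by a controlled amount, we may regard $(f,\bar f)$ as a wall $W\in\cW(G',\Lambda)$. Let $H'$ be the stabilizer in $G'$ of its equivalence class. By Lemma \ref{rigid}, $H'f(1)\subset N_{\rho(D)}(W)$. If $W$ has the same pattern at $x$ and $x'$, then $x'x^{-1}\in H'$, so $W$ meets only finitely many right cosets of $H'$. Hence $H'$ is parallel to $f(H)$. In particular it is quasi-isometric to $H$, and has the same number of coends.

For a class $\cP$ of parallel walls in $\cW(X,\Lambda)$, let $Y_\cP$ be the union of its members and $Q_\cP$ its stabilizer in $X$. By Lemma \ref{rigid}, the pairs $(\cP,x)$ with $x\in Y_\cP$ fall into finitely many $X$-orbits. So there is a $y_0=y_0(G,H,X,\Lambda)$ such that $Y_\cP\subset N_{y_0}(Q_\cP x)$ for all such pairs.

For the class of $W$, we have $Q_\cP=\Comm_{G'}(H')$. If $c\in\Comm_G(H)$, the wall defined by $z\mapsto f(cz)$ is in this class and contains $f(c)$. Therefore
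$$f(\Comm_G(H))\subset N_{y_0}\big(\Comm_{G'}(H')f(1)\big).$$
Conversely, for $c'\in\Comm_{G'}(H')$, the maps $z\mapsto\bar f(c'f(z))$ define walls in a single family $\cW(G,\Lambda')$, all parallel to $H$. So the points $\bar f(c'f(1))$ are uniformly close to $\Comm_G(H)$. Applying $f$ gives the reverse inclusion, with a uniform constant.

Propositions \ref{nc1} and \ref{nc2} supply the noncrossing assumption, and we have proved both of our theorems.

\begin{thm}\label{main}
Let $f\co G\to G'$ be a $\Lambda$-quasi-isometry between one-ended, finitely generated groups, and let $H\leq G$ be a two-ended subgroup with at least three coends. Suppose that either (a) $H$ is undistorted and not reflected, or (b) $H$ bounds over some field. Then $f(H)$ is at finite Hausdorff distance from a two-ended subgroup $H'\leq G'$ with the same number of coends, and for some $y=y(G,G',H,\Lambda)$,
$$d_{Haus}\big(f(\Comm_G(H)),\ \Comm_{G'}(H')\,f(1)\big)\leq y.$$
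\end{thm}

\begin{thm}\label{higher}
Let $f\co G\to G'$ be a $\Lambda$-quasi-isometry between finitely generated groups. Let $H\leq G$ be a coarse $PD_n$ group over a field $\F$, with $n\geq1$, that bounds over $\F$ and has at least three full coends. Then $f(H)$ is at finite Hausdorff distance from a subgroup $H'\leq G'$, and the commensurizers correspond as in Theorem \ref{main}.
\end{thm}

\section{Applications}\label{applications}

Lemma \ref{large} gave one condition under which a subgroup bounds. Here are three more.

\begin{prop}\label{criteria}
A coarse $PD_n$ subgroup $H\leq G$ bounds over $\F$ in each of the following cases.
\begin{enumerate}
\item $G$ is of type $FP_{n+1}$ over $\F$, and $H^n(G;\F G)=0$.
\item $H=\langle h\rangle$, $G$ is one-ended, and $\F G_0$ embeds in a division ring for some $G_0$ of finite index in $G$.
\item $H=\langle h\rangle$, $\F=\Q$, and $h$ is the image of a distorted element $a$ of a finitely presented group $P$ under a homomorphism $P\to G$.
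\end{enumerate}
\end{prop}

\begin{proof}
The complex $C_*(G)$ is the standard complex for $H_*(G;\F^G)$. In case 1, a resolution that is finitely generated through degree $n+1$ shows that $H_n(G;\F^G)$ is dual to $H^n(G;\F G)$, and so is zero.

In the other cases, suppose that $H$ does not bound. For each large $r$, Lemma \ref{dual} gives a finitely supported $1$-cochain $c$ with $c([H])=1$ that vanishes on all loops of diameter at most $r$.

In case 2 we may assume that $G=G_0$ and that $h$ is a generator. The restriction of $c$ to the Cayley graph is a vector with one entry in $\F G$ for each generator. Its vanishing on all translates of a given relator is one linear equation over $\F G$. Over the division ring, finitely many of these equations imply the rest. So for large $r$ the cochain $c$ is the coboundary of a function. As $G$ is one-ended, this function is constant off a finite set, and $c([H])=0$.

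In case 3, the cochain $\sum_th^tc$ is bounded and takes the value $1$ on each $(h^t,h^{t+1})$. For large $r$, its pullback to $P$ vanishes on all translates of the defining relators. It is then the coboundary of a Lipschitz function $u$ with $u(a^t)=t$, so $a$ is undistorted.
\end{proof}

\begin{cor}\label{cases}
Hypotheses (a) and (b) can be omitted from Theorem \ref{main} if $G$ is of type $FP_2$ over some field, or if $G$ is linear in characteristic zero, or if some infinite order element of $H$ is the image of a distorted element under a homomorphism from a finitely presented group to $G$.
\end{cor}

\begin{proof}
We use the three cases of Proposition \ref{criteria}. A one-ended group has $H^1(G;\F G)=0$. A finitely generated linear group in characteristic zero embeds in some $GL_d(\Z_p)$ \cite{Ca}, and the rational group algebra of a torsion-free congruence subgroup of $GL_d(\Z_p)$ embeds in a division ring \cite{FL}.
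\end{proof}

If $\Comm_G(H)=G$, we give $G/H$ the metric of Hausdorff distance between cosets, as in \cite{V1}.

\begin{cor}\label{commensurated}
Let $G$ be finitely generated, and let $H$ be a coarse $PD_n$ subgroup with at least three coends such that $\Comm_G(H)=G$. Then any finitely generated group $G'$ quasi-isometric to $G$ has a subgroup $H'$, quasi-isometric to $H$, such that $\Comm_{G'}(H')=G'$ and $G'/H'$ is quasi-isometric to $G/H$.
\end{cor}

\begin{proof}
By Lemma \ref{large}, $H$ bounds. Each neighborhood of $H$ meets only finitely many cosets $xH$, and all cosets are parallel to $H$. So if $x$ lies far enough out in a deep component, all of $xH$ lies in that component. Thus every coend is full, and Theorem \ref{higher} applies. Let $f$, $W$, $D$ and $H'$ be as in section \ref{invariance}. Let $W_x$ be the wall defined by $z\mapsto f(xz)$, which is parallel to $W$.

Take $g\in G'$. By noncrossing, $W$ lies in a neighborhood of one side of $gW$. Choose $x$ with $f(x)$ in another side, outside $N_D(gW)$. Then $W_x$, and hence $W$, lies in a neighborhood of that side as well. So $W$ lies in a neighborhood of $gW$. The same holds for $g^{-1}$, and so $g\in\Comm_{G'}(H')$.

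By Lemma \ref{rigid}, the walls $f(x)^{-1}W_x$ fall into finitely many equivalence classes, and all are parallel to $H'$. So $d_{Haus}(f(xH),f(x)H')$ is bounded independently of $x$, and $f$ induces a quasi-isometry $G/H\to G'/H'$.
\end{proof}

\appendix
\section{Appendix}

Here we prove Proposition \ref{drift}. The recurrence step is an instance of the mass transport principle. Pushing loops down along a character is familiar from the theory of Bieri, Neumann and Strebel \cite{BNS}.

\begin{proof}[Proof of Proposition \ref{drift}]
Lift $\mu$ to a measure on $\Omega$ invariant under $\Gamma$ and $S$. After changing the sign of $\chi$ if necessary, Birkhoff's theorem gives $\chi(w(t))\to\pm\infty$ as $t\to\pm\infty$, for almost every wall.

For walls $W,W'\in\Omega$, let $J=\{(t,t'):d(w(t),w'(t'))\leq2\kappa\}$. Let $\cP$ be the set of pairs for which $J$ is infinite and contains $(0,0)$. The quotient of $\cP$ by the diagonal action of $\Gamma$ has finite measure for $\mu\times\mu$.

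We claim that, for almost every pair in $\cP$, the coordinate $t$ is unbounded below on $J$. Each $t$ occurs with only finitely many $t'$. So if $t$ is bounded below, then $J$ can be enumerated in lexicographic order. Let $\cP_l$ be the set of such pairs for which $(0,0)$ is the $l$th element. The shifts $S^t\times S^{t'}$ piece together to give measure preserving, $\Gamma$-equivariant bijections between the $\cP_l$. These infinitely many disjoint sets thus have equal measure modulo $\Gamma$, and so are null. This proves the claim. Comparing values of $\chi$, we see that $t'\to-\infty$ as $t\to-\infty$ in $J$.

Let $v(W)$ be the pair consisting of the point $w(0)$ and the $m$-pattern of $W$ there. Form a graph $Z$ whose vertices are the values that $v$ takes with positive measure. Join distinct vertices $v_1,v_2$ if either
\begin{enumerate}
\item $(v(W),v(SW))=(v_1,v_2)$ for a set of walls of positive measure, or
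\item $(v(W),v(W'))=(v_1,v_2)$ for a subset of $\cP$ of positive measure.
\end{enumerate}
The graph $Z$ is locally finite, and $\Gamma$ acts freely on its vertices with finitely many orbits. The natural map $Z\to Y$ is Lipschitz and finite-to-one, and we use it to define $\chi$ on $Z$. For almost every wall, $t\mapsto v(S^tW)$ is a path in $Z$. We call its part with $t\leq0$ the {\em past} of $W$.

Say that two rays on which $\chi\to-\infty$ are {\em tied} if, for every $b$, they eventually lie in the same component of the subgraph $\{\chi\leq b\}$. This is an equivalence relation. By the claim, and the edges of the second kind, almost every pair in $\cP$ has tied pasts. If $v(W)=v(W')$, then $W\cap W'$ is infinite by Lemmas \ref{remote} and \ref{tri}, so $(W,W')\in\cP$. By Fubini's theorem, for each vertex $v$ there is a single class $\xi(v)$ containing the past of almost every wall over $v$. Both kinds of edges join vertices with the same class.

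Fix a component $Z_0$ of $Z$, and let $K$ be its stabilizer in $\Gamma$. Then $K$ acts geometrically on $Z_0$. It preserves the common class $\xi$, so it fixes an end of $Z_0$.

Choose, $K$-equivariantly, a ray $\sigma_v$ of class $\xi$ from each vertex $v$ of $Z_0$. For an edge $vv'$ and all large $T$, the points $\sigma_v(T)$ and $\sigma_{v'}(T)$ are joined by a path on which $\chi\leq\min\{\chi(v),\chi(v')\}-1$. There are finitely many orbits of edges, so we may use a single $T$ and paths of bounded length. Hence any loop in $Z_0$ is a sum of loops of uniformly bounded length and a loop on which the maximum of $\chi$ is smaller by at least $1$. Repeating this, we can move any loop off any finite set, modulo loops of bounded length.

Now let $W$ be a wall whose path lies in $Z_0$. The cycle $\sum_t(w(t),w(t+1))$ does not bound in $C_*(G)$, because $H$ does not. Apply Lemma \ref{dual} at a large scale, and pull the resulting cochain back to $Z_0$. We get a finitely supported $1$-cochain that vanishes on the loops of bounded length above, and has nonzero sum along the path of $W$. By the previous paragraph it vanishes on all loops. It is therefore the coboundary of a function that is locally constant off a finite set and takes different values at the two ends of the path.

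So $K$ has more than one end. A group with infinitely many ends fixes none of them, so $K$ is two-ended. The line of $W$ lies in finitely many $K$-orbits, and hence $W$ is periodic.
\end{proof}

\begin{thebibliography}{MSW03}

\bibitem[BNS87]{BNS} R. Bieri, W. D. Neumann and R. Strebel. A geometric invariant of discrete groups. {\em Invent. Math.} 90 (1987).

\bibitem[BK89]{BK} R. M. Burton and M. Keane. Density and uniqueness in percolation. {\em Comm. Math. Phys.} 121 (1989).

\bibitem[Cas76]{Ca} J. W. S. Cassels. An embedding theorem for fields. {\em Bull. Austral. Math. Soc.} 14 (1976).

\bibitem[CSC93]{CSC} T. Coulhon and L. Saloff-Coste. Isop\'erim\'etrie pour les groupes et les vari\'et\'es. {\em Rev. Mat. Iberoamericana} 9 (1993).

\bibitem[DW84]{DW} L. van den Dries and A. J. Wilkie. Gromov's theorem on groups of polynomial growth and elementary logic. {\em J. Algebra} 89 (1984).

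\bibitem[FL06]{FL} D. R. Farkas and P. A. Linnell. Congruence subgroups and the Atiyah conjecture. {\em Contemp. Math.} 420 (2006).

\bibitem[KK05]{KK} M. Kapovich and B. Kleiner. Coarse Alexander duality and duality groups. {\em J. Differential Geom.} 69 (2005).

\bibitem[Mar18]{M1} A. Margolis. Quasi-isometry invariance of group splittings over coarse Poincar\'e duality groups. {\em Proc. London Math. Soc.} 116 (2018). arXiv:1702.04225.

\bibitem[Mar21]{M2} A. Margolis. The geometry of groups containing almost normal subgroups. {\em Geom. Topol.} 25 (2021). arXiv:1905.03062.

\bibitem[MSW03]{MSW} L. Mosher, M. Sageev and K. Whyte. Quasi-actions on trees I. Bounded valence. {\em Ann. of Math.} 158 (2003).

\bibitem[Pap05]{P1} P. Papasoglu. Quasi-isometry invariance of group splittings. {\em Ann. of Math.} 161 (2005).

\bibitem[Pap07]{P2} P. Papasoglu. Group splittings and asymptotic topology. {\em J. Reine Angew. Math.} 602 (2007).

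\bibitem[Pap12]{P3} P. Papasoglu. Splittings and the asymptotic topology of the lamplighter group. {\em Trans. Amer. Math. Soc.} 364 (2012).

\bibitem[Vav10]{V2} D. M. Vavrichek. On the coarse-geometric detection of subgroups. arXiv:1006.2114.

\bibitem[Vav13]{V1} D. M. Vavrichek. The quasi-isometry invariance of commensurizer subgroups. {\em Groups Geom. Dyn.} 7 (2013). arXiv:1002.1265.

\end{thebibliography}

\end{document}
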